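\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\makeatletter
\renewcommand\subsection{\@startsection{subsection}{2}{\z@}{-3ex}{-1em}{\normalfont\large\bfseries}}
\renewcommand\subsubsection{\@startsection{subsubsection}{3}{\z@}{-2.5ex}{-1em}{\normalfont\bfseries}}
\makeatother
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\def\qed{\hfill$\Box$\medskip}
\def\proof{\noindent{\it Proof.} }
\def\N{\mathbb N}\def\Z{\mathbb Z}\def\Q{\mathbb Q}\def\R{\mathbb R}\def\C{\mathbb C}
\def\HH{\widehat H}\def\Si{\Sigma}\def\D{\mathcal D}\def\F{\mathcal F}
\def\mm{\mathbf m}\def\nn{\mathbf n}\def\ii{\mathbf i}\def\jj{\mathbf j}
\def\ch{\operatorname{ch}}\def\slchap{\widehat{\mathfrak{sl}}}
\def\le{\leqslant}\def\ge{\geqslant}

\title{\bf A Littlewood-Richardson rule for calibrated representations
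of affine Hecke algebras over any field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
We decompose the induction product of two calibrated simple modules of the affine
Hecke algebra of type $GL_m$, over any field and for any parameter $t\ne0,1$, roots
of unity included. The composition factors are indexed by diagrams on a cylinder.
Their multiplicities are weight multiplicities of tilting modules for $SL_2$: they
equal one in characteristic zero, and are unbounded in every positive
characteristic. We also compute the characters of the factors. When $t\ne-1$ and
the diagrams have no closed curves, for instance when $t$ is not a root of unity,
we determine all submodules of the product.
\end{abstract}

\section{Introduction}

\subsection{}
Let $\HH_m$ be the affine Hecke algebra of type $GL_m$ with parameter $t$ over a
field $F$, and write $\odot$ for the induction product. For $F=\C(t)$, Leclerc
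\cite[Theorem 2]{Le} used Lusztig's symbols to list the composition factors of a
product of two evaluation modules, and found that none of them is repeated.

These evaluation modules are {\em calibrated}: the polynomial generators of $\HH_m$
are diagonalizable on them. Calibrated simple modules correspond to the ladder
representations of $p$-adic groups, and Gurevich has extended Leclerc's theorem to
this class. He proved that a product of two of them is multiplicity free
\cite{Gu1}, and described its factors by means of $321$-avoiding permutations and
Jacquet modules \cite{Gu2}. To our knowledge this is the most general rule
available. Like Leclerc's, it assumes that $F$ has characteristic zero and that $t$
is not a root of unity.

\subsection{}
Our purpose is to remove both assumptions. Theorem~\ref{th1} decomposes the product
of any two calibrated simple modules, for every $F$ and every $t\ne0,1$. The factors
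are indexed by Temperley-Lieb diagrams, which live on a cylinder when $t$ is a root
of unity. If a diagram has $k$ closed curves around the cylinder, the multiplicity
of its factor is the dimension of a weight space of the tilting module $T(k)$ of
$SL_2$. So multiplicity one persists at complex roots of unity, and also in positive
characteristic when $t$ has infinite order. It fails in general at roots of unity in
positive characteristic.

We obtain two refinements. Theorem~\ref{th2} gives the graded multiplicities and the
graded characters of all the factors, again with no restriction on $F$ or $t$.
Theorem~\ref{th3} gives the whole lattice of submodules, provided that $t\ne-1$ and
that no closed curve occurs. This covers all the products studied in \cite{Le,Gu2}.
We do not determine the lattice in the remaining cases.

\subsection{}
Several other works meet parts of this picture. For generic $t$ in characteristic
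zero, the diagrammatic form of the rule is that of the expansion of a product of two
minors by Rhoades and Skandera \cite{RS}. For generic $t$, products of two evaluation
modules belong to the level two theory of Brundan and Stroppel \cite{BS}, where
submodule lattices were found in \cite{BDHS,BDD}. At roots of unity, products of two
one-dimensional modules are closely related to the affine Temperley-Lieb and blob
algebras \cite{GL,CGM}. Muth, Speyer and Sutton \cite{MSS} analysed the level two
Specht modules labelled by $((ke),(je))$, with $e$ the order of $t$, and by related
bihooks. They used the imaginary Schur-Weyl duality of Kleshchev and Muth \cite{KM},
and we follow them in \ref{base}.

\subsection{}
The proofs in \cite{Le,Gu2} rely on dual canonical bases, which no longer describe
the simple modules in positive characteristic. We use only the crystal, which does
not depend on $F$. It bounds the number of possible factors by the number of
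diagrams. An extremal degree argument, in the spirit of \cite{Gu2}, then determines
their characters up to the contribution of the closed curves. Restriction functors
reduce that contribution to a tensor product of two exterior powers.

\section{Composition factors of products of calibrated modules}

\subsection{}
Let $p\ge0$ be the characteristic of $F$, and let $e\in\{2,3,\ldots,\infty\}$ be the
multiplicative order of $t$. Put $I=\Z/e\Z$, where $e\Z=0$ if $e=\infty$. The algebra
$\HH_m$ has generators $T_1,\ldots,T_{m-1}$ and $Y_1^{\pm1},\ldots,Y_m^{\pm1}$, with
\[
(T_h-t)(T_h+1)=0,\qquad T_hY_hT_h=tY_{h+1},
\]
and the usual braid and commutation relations. We consider finite-dimensional modules
on which the $Y_h$ have eigenvalues in $t^\Z$. As usual, the general problem splits
into problems of this kind, one for each coset of $t^\Z$.

For $\ii=(i_1,\ldots,i_m)\in I^m$, let $M_\ii$ be the generalized eigenspace of a
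module $M$ for the eigenvalues $(t^{i_1},\ldots,t^{i_m})$. If $M_\ii\ne0$ we call
$\ii$ a {\em word of $M$}. The {\em content} of $\ii$ is the element of $\N^I$ which
counts its letters.

A multisegment is a finite sum of intervals $[x,z]\subset\Z$, each taken modulo
translation by $e\Z$. It is {\em aperiodic} if for every $l$ there is a residue at
which none of its segments of length $l$ begins. The simple modules $L_\mm$ are
labelled by the aperiodic multisegments, and $L_{[x,z]}$ has the single word
$(x,x+1,\ldots,z)$. The labelling is recalled in \ref{facts}.

\subsection{}
We view a finitely supported $a\in\Z^I$ as a configuration of particles, and identify
a finite subset of $I$ with its indicator function. The letter $i$ acts by moving one
particle from $i$ to $i+1$. We write $a\cdot\ii$ for the result of applying
$i_1,i_2,\ldots$ in turn.

A word is {\em legal} for a subset $A$ if all the configurations
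$A\cdot(i_1,\ldots,i_h)$ are subsets. A {\em ladder} is a pair $(A,\phi)$, where
$\phi$ is the content of some word legal for $A$. The final configuration $B$ depends
only on $(A,\phi)$. There is a simple module $S(A,\phi)$ whose words are the legal
words of content $\phi$, each with multiplicity one (see \cite{KR}; for $e=2$ it is
one-dimensional).

These are exactly the calibrated simple modules. Indeed, in a word of such a module
any two letters $i$ are separated by an $i-1$ and by an $i+1$ \cite{Ra,Ru,BNS}. The
word is therefore legal for the set of letters $i$ which occur before every $i-1$.
For $e=\infty$, the evaluation module $S(\lambda;t^n)$ of \cite{Le} has
$A=\{1,\ldots,n\}$, and $B$ is the corresponding row of the symbol.

We fix a pair of ladders $\Si=((A_1,\phi_1),(A_2,\phi_2))$, with final configurations
$B_1,B_2$, and we put
\[
M(\Si)=S(A_1,\phi_1)\odot S(A_2,\phi_2),\quad
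a=A_1+A_2,\quad b=B_1+B_2,\quad \nu=\phi_1+\phi_2 .
\]

\subsection{}
We draw on the cylinder $(\R/e\Z)\times[0,1]$, or periodically on the strip
$\R\times[0,1]$. The {\em wall} $i$ is the vertical line of abscissa $i+\frac12$.
A closed curve is called a {\em circle} if it is contractible, and a {\em loop}
otherwise.

A {\em diagram} is an isotopy class of finite families of disjoint simple curves,
without circles, whose endpoints are the points $(i,0)$ with $a_i=1$ and the points
$(i,1)$ with $b_i=1$. Its arcs are {\em caps} (both ends at the bottom), {\em cups}
(both ends at the top) or {\em through strands}. A diagram with a through strand has
no loops.

A {\em $\Si$-orientation} of a diagram $D$ is an orientation of its curves such that
\begin{itemize}
\item they point upwards at the bottom endpoints lying in $A_1$ and at the top
endpoints lying in $B_1$, and downwards at the other endpoints;
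\item the {\em flux} through each wall $i$, that is, the signed number of crossings
from left to right, is $\phi_{1,i}-\phi_{2,i}$.
\end{itemize}
If one exists, we say that $D$ is {\em $\Si$-orientable}, and we set
\begin{align*}
j(D)&=\#\{\text{rightward loops}\}-\#\{\text{leftward loops}\},\\
d(D)&=\#\{\text{rightward cups}\}-\#\{\text{rightward caps}\}.
\end{align*}
These numbers depend only on $D$ and $\Si$, since the first condition fixes the
orientation of the arcs and the second then fixes $j(D)$.

\subsection{}\label{wires}
A {\em wire} is a pair of integers $(x,y)$ with $x\le y$. It is {\em empty} if $x=y$,
and it {\em contains} $(x',y')$ if $x\le x'\le y'\le y$. Let $\beta_i(\mm)$ be the
number of segments of $\mm$ which begin at $i$.

Suppose that $\mm$ has content $\nu$ and that $\beta(\mm)\le a$. Replace each segment
$[x,z]$ by the wire $(x,z+1)$ and all its translates under $e\Z$. For each $x$, add
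$a_x-\beta_x(\mm)$ empty wires $(x,x)$. In this multiset, $a_x$ wires start at $x$
and $b_y$ wires end at $y$. We call $\mm$ {\em $a$-standard} if it is aperiodic, if
$\beta(\mm)\le a$, and if no three members of this multiset form a chain for
containment.

Draw each wire as a line from $(x,0)$ to $(y,1)$. When two wires share an endpoint,
split that point into two nearby points in such a way that the wires cross. Then two
wires cross exactly when one contains the other. If $\mm$ is $a$-standard, replace
each crossing $\times$ by $\asymp$. This leaves a tiny arc at each split point, which
we erase. By Lemma~\ref{perm} below there are no circles, so we obtain a diagram
$D(\mm)$.

\subsection{}
Let $V$ be the natural representation of $SL_2$ in characteristic $p$. Let $T(k)$ be
the indecomposable tilting module of highest weight $k$, that is, the indecomposable
summand of $V^{\otimes k}$ containing the weight $k$. We write $T(k)_j$ for its weight
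spaces. Here is the main result.

\begin{theorem}\label{th1}
Let $F$ be any field and $t\ne0,1$. The module $L_\mm$ is a composition factor of
$M(\Si)$ if and only if $\mm$ is $a$-standard of content $\nu$ and $D(\mm)$ is
$\Si$-orientable. In that case
\[
[M(\Si):L_\mm]=\dim T(k)_j ,
\]
where $k$ is the number of loops of $D(\mm)$ and $j=j(D(\mm))$.
\end{theorem}

The proof is given in Section~\ref{S3}, together with that of a graded version.

\begin{corollary}
The module $M(\Si)$ is multiplicity free in each of the following cases: $p=0$;
$e=\infty$; $|A_1|\ne|A_2|$; $p>\min_i\nu_i$.
\end{corollary}

Indeed, the weight spaces of $T(k)$ have dimension at most one if $p=0$ or $k<p$. We
have $k\le\min_i\nu_i$, because only $\nu_i$ wires cross the wall $i$. If
$|A_1|\ne|A_2|$, every $\Si$-orientable diagram has a through strand.

\begin{example}\label{ex1}{\rm
Let $e=\infty$, $A_1=\{1,2\}$, $B_1=\{2,6\}$, $A_2=\{1,2,3,4\}$, $B_2=\{1,3,5,7\}$,
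as in \cite[Example 3]{Le}. We find four diagrams, each with two through strands and
two cups:
\[
\begin{array}{l|c|c}
\mm&\text{cups}&d\\ \hline
\nn_1=[1,2]+[2,6]+[3,4]+[4,5]&(2,3),\ (6,7)&0\\
\nn_2=[1,2]+[2,5]+[3,4]+[4,6]&(2,3),\ (5,6)&1\\
\nn_3=[1,1]+[2,2]+[2,6]+[3,4]+[4,5]&(1,2),\ (6,7)&1\\
\nn_4=[1,1]+[2,2]+[2,5]+[3,4]+[4,6]&(1,2),\ (5,6)&2
\end{array}
\]
The cups are the pairs of Leclerc's standard symbols.}
\end{example}

\begin{example}{\rm
Let $e$ be finite and take the square of the one-dimensional module $L_{[0,Ne-1]}$,
with $A_1=A_2=\{0\}$. The standard multisegments are
\[
[0,(N+u)e-1]+[0,(N-u)e-1]\qquad(0\le u\le N).
\]
The diagram consists of $2u$ loops, so the multiplicity is $\dim T(2u)_0$. For $p>0$
and $u=p^n-1$ this equals $2^n$, by the tensor product formula for tilting modules
\cite{Do}.}
\end{example}

\section{Graded characters}\label{S3}

\subsection{}\label{facts}
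By \cite{BK,Ro}, our modules of content $\nu$ are the finite-dimensional modules with
nilpotent dots over the Khovanov-Lauda-Rouquier algebra $R_\nu$ of type
$A^{(1)}_{e-1}$ or $A_\infty$. This identification respects words and induction. Let
$(C_{ii'})$ be the Cartan matrix. The graded algebra $R_\nu$ is generated by elements
which preserve each $M_\ii$, and by elements $\psi_h$ which exchange the letters
$i_h,i_{h+1}$ and have degree $-C_{i_hi_{h+1}}$. For a graded module put
$\ch M=\sum_\ii(\dim_vM_\ii)\,\ii$. We use the following facts. For the first three,
see \cite{KL}.

\medskip\noindent(F1)
Each simple module has a grading for which its character is invariant under
$v\mapsto v^{-1}$. These characters are linearly independent over $\Q(v)$.

\medskip\noindent(F2)
A shuffle of a word of $S(A_1,\phi_1)$ and a word of $S(A_2,\phi_2)$ is a word whose
letters are coloured $1$ or $2$. The module $M(\Si)$ has a homogeneous basis indexed
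by these shuffles, in which the concatenations have degree $0$. If the letters in
places $h,h+1$ have colours $1,2$, then $\psi_h$ maps the basis vector to the one
with these two letters exchanged.

\medskip\noindent(F3)
If $\ii=i_1^{c_1}i_2^{c_2}\cdots$, then $\dim_vM_\ii$ lies in
$[c_1]!\,[c_2]!\cdots\N[v^{\pm1}]$, where $[c]!$ is the quantum factorial. Let
$\Delta_{i^c}M$ be the parabolic restriction of $M$ formed by the words beginning with
$i^c$, and let $L(i^c)$ be the simple module $L_{[i,i]}^{\odot c}$. Let
$c=\varepsilon_i(\mm)$ be maximal such that $\Delta_{i^c}L_\mm\ne0$. Then
\[
\Delta_{i^c}L_\mm\cong L(i^c)\boxtimes L_{\mm'}
\]
for some $\mm'$, and $(i,c,\mm')$ determines $\mm$.

\medskip\noindent(F4)
Write an opening bracket for each segment of $\mm$ beginning at $i$, and a closing
bracket for each segment beginning at $i+1$. Order them by increasing length, with
opening brackets first in case of a tie. Then $\varepsilon_i(\mm)$ is the number of
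unmatched opening brackets, and $\mm'$ is obtained by deleting the initial $i$ from
the corresponding segments. The mirror statements hold for the ends of words, using
the segments which end at $i$ and at $i-1$.

\medskip
Fact (F4) fixes the labelling. It holds over any field because the simple modules,
with their two crystal structures, form the crystal $B(\infty)$ with its ordinary and
starred operators \cite{LV,TW}. These operators were computed on multisegments in
\cite[Theorem 4.1]{LTV} and \cite[\S4]{JL}. Over $\C$ this is the usual geometric
labelling \cite{AJL}.

Our combinatorial constructions are invariant under a half-turn of the strip, so each
argument about the bottom of a diagram has a mirror version about the top. If
$e=\infty$, nothing changes when $I$ is replaced by $\Z/e'\Z$ with $e'$ large. In the
proofs we therefore work with $R_\nu$ and take $e$ finite.

\subsection{}
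A word $\ii$ is {\em $a$-admissible} if $a$ and all the configurations
$a\cdot(i_1,\ldots,i_h)$ take their values in $\{0,1,2\}$. A module is $a$-admissible
if all its words are. By (F2), $M(\Si)$ and its composition factors are
$a$-admissible.

An admissible word has a {\em picture} $P(\ii)$, as in \cite{BS,CKM}. Going upwards,
draw for each letter $i$ a horizontal rung from $i$ to $i+1$. At the heights between
the rungs, and below and above them, draw vertical segments at the positions which
currently hold exactly one particle. Each end of a rung meets exactly one vertical
segment, so $P(\ii)$ is a family of disjoint curves. Let $o(\ii)$ be its number of
circles, and let $D(\ii)$ be the diagram left after erasing them.

Let $\D$ be the finite set of diagrams of admissible words of content $\nu$. For any
diagram $D$ put
\[
\chi_D=\sum_{D(\ii)=D}(v+v^{-1})^{o(\ii)}\,\ii ,
\]
the sum being over these words. The $\chi_D$ with $D\in\D$ have disjoint nonempty
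supports, so they are linearly independent. We denote by $D[l]$ the diagram with the
same arcs as $D$ and with $l$ loops, when it exists. Finally, let
\[
\eta_i(A)=A(i)-A(i+1),\qquad \kappa=\sum_i\phi_{1,i}\,\eta_i(A_2).
\]

\begin{theorem}\label{th2}
The $a$-admissible simple modules are the $L_\mm$ with $\mm$ $a$-standard. If $\mm$
has content $\nu$ and $D=D(\mm)$ has $k$ loops, then
\[
\ch L_\mm=\sum_{l\ge k}\,(V^{\otimes l}:T(k))\ \chi_{D[l]},
\]
where $(V^{\otimes l}:T(k))$ is the multiplicity as a direct summand. In particular
$\ch L_\mm=\chi_D$ if $e=\infty$ or if $D$ has a through strand. If $D$ is
$\Si$-orientable, the graded multiplicity of $L_\mm$ in $M(\Si)$ is
$v^{d(D)-\kappa}\dim T(k)_{j(D)}$.
\end{theorem}

\subsection{}
We begin with the character of the product.

\begin{lemma}\label{shuffle}
Every orientation of a diagram of $\D$ is a $\Si'$-orientation for a unique pair of
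ladders $\Si'$ with the given $a$ and $\nu$. Moreover
\[
\ch M(\Si)=\sum_D v^{d(D)-\kappa}\,\dim(V^{\otimes k(D)})_{j(D)}\ \chi_D ,
\]
where $D$ runs over the $\Si$-orientable elements of $\D$, and $k(D)$ is its number of
loops.
\end{lemma}

\proof
Orient $P(\ii)$. Give colour $1$ to the rightward rungs and to the particles on upward
segments. Give colour $2$ to the leftward rungs and to the particles on downward
segments. A doubly occupied position holds one particle of each colour. Looking at the
two ends of a rung, we see that it moves a particle of its own colour. So the
orientations of $P(\ii)$ correspond bijectively to the ways of writing $a=A'_1+A'_2$
and writing $\ii$ as a shuffle of words legal for $A'_1$ and $A'_2$. The resulting
pair of ladders is $\Si$ exactly when we get a $\Si$-orientation of $D(\ii)$.

Each letter $i'$ changes $\eta_i$ by $-C_{ii'}$. By (F2), a letter $i$ of colour $1$
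therefore contributes $\eta_i(A)-\eta_i(A_2)$ to the degree of a shuffle, where $A$ is
the current set of particles of colour $2$. The second terms add up to $-\kappa$. The
term $\eta_i(A)$ is $1$ if the curve comes down to the rung and goes up again, $-1$ if
it comes up and goes down again, and $0$ otherwise.

The sum of these terms counts, with signs, the passages of the tangent vector through
the rightward direction. This is an isotopy invariant. It is $1$ and $-1$ for the two
orientations of a circle, and it totals $d(D)$ on the other curves. Finally, $D$ has
$\dim(V^{\otimes k(D)})_{j(D)}$ distinct $\Si$-orientations.
\qed

\subsection{}
Put $r=\sum_ia_i$. The case $r=0$ is trivial, so let $r>0$. In the drawing of the
wires in \ref{wires}, number the bottom endpoints and the top endpoints from left to
right by $\Z$, after splitting. Let $x_s$ and $y_s$ be their abscissas before
splitting. The wire number $s$ is $(x_s,y_{w(s)})$, where $w$ is a permutation of $\Z$
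with $w(s+r)=w(s)+r$.

We shift the top numbering so that $\sum_{s=1}^r(w(s)-s)=0$, that is, so that $w$ is
an affine permutation. This amounts to $\sum_{s=1}^r(y_s-x_s)=\sum_i\nu_i$, so the
numbering depends only on $a$ and $\nu$, and $w$ determines $\mm$. Chains of wires
correspond to decreasing subsequences of $w$. Thus there is no chain of three wires
if and only if $w$ is $321$-avoiding.

Let $w$ be a $321$-avoiding affine permutation. No three of its wires cross pairwise,
so all its drawings in which two wires cross at most once are isotopic. Let $E(w)$ be
the result of replacing each crossing by $\asymp$. Then $D(\mm)$ is $E(w)$ without its
tiny arcs. Let $\sigma_s$ be the affine transposition of $s$ and $s+1$. Let $U_sE$ be
obtained from $E$ by attaching $\asymp$ below the endpoints $s,s+1$, periodically. If
$w(s)<w(s+1)$ and $w\sigma_s$ is also $321$-avoiding, then
\begin{equation}\label{U}
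E(w\sigma_s)=U_sE(w).
\end{equation}
The next lemma is essentially known \cite{FG}.

\begin{lemma}\label{perm}
The family $E(w)$ has no circles, and it determines $w$. It has a cap joining $s$ and
$s+1$ if and only if $w(s)>w(s+1)$.
\end{lemma}

\proof
Draw the wire $s$ straight from $(s,0)$ to $(w(s),1)$. We have
\[
w(s)-s=\#\{u>s\mid w(u)<w(s)\}-\#\{u<s\mid w(u)>w(s)\},
\]
and one of these two sets is empty. So every crossing involves one wire from
$Q^+=\{s\mid w(s)>s\}$ and one from $Q^-=\{s\mid w(s)<s\}$. Orient all these wires
from left to right. The replacement of $\times$ by $\asymp$ respects this orientation.
Hence each curve of $E(w)$ is either a vertical wire or runs constantly to the right,
and there are no circles.

This orientation can be read from the isotopy class of $E(w)$. It gives the sets
$Q^\pm$ and $w(Q^\pm)$. It also gives the flux through the line of abscissa $\frac12$,
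half of which is due to $Q^+$ and half to $Q^-$. Since $w$ is increasing on $Q^+$ and
on $Q^-$, these data determine $w$.

A cap joining $s$ and $s+1$ forces $s\in Q^+$ and $s+1\in Q^-$, so $w(s)>w(s+1)$.
Conversely, if these two wires cross, no third wire can meet them below their
crossing, for it would cross both. This produces the cap.
\qed

\subsection{}
We now compare the crystal with the pictures.

\begin{lemma}\label{crystal}
Let $a\in\{0,1,2\}^I$, and let $\mm$ be aperiodic with $\beta(\mm)\le a$. Suppose that
$c=\varepsilon_i(\mm)>0$. Let $\mm'$ be as in {\rm(F3)} and put $a'=a\cdot i^c$.

{\rm(a)} If $\mm$ is $a$-standard, then $\mm'$ is $a'$-standard. Moreover $D(\mm)$ is
obtained by placing $D(\mm')$ on top of $P(i^c)$, and erasing the circle of $P(i^c)$
if $c=2$.

{\rm(b)} If $\mm'$ is $a'$-standard, then in every chain of three wires of $\mm$ the
smallest wire is empty, and the middle wire is nonempty and has the same start.
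\end{lemma}

\proof
By (F4), the wires of $(\mm',a')$ come from those of $(\mm,a)$ by moving the starts of
$c$ wires from $i$ to $i+1$, periodically.

We first check that $c+a_{i+1}\le2$. In (b) this holds because $a'_{i+1}\le2$. In (a),
let $(i,y)$ be the first unmatched wire. Every wire $(i+1,z)$ with $z>y$ is matched
with a wire $(i,z')$ with $z'\ge y$. So the wires $(i,z')$ with $z'\ge y$ and the wires
$(i+1,z)$ with $z\le y$ form a chain with at least $c+a_{i+1}$ members.

This leaves five possibilities for $(a_i,a_{i+1};c)$. Let $w,w'$ be the permutations
of $\mm,\mm'$, and let $s$ be the first wire starting at $i$.

{\it Cases $(1,0;1)$, $(2,0;2)$ and $(1,1;1)$.} Here $w'=w$. In the last case the wire
$s$ is unmatched, so it contains the wire $s+1$, and the cap joining $s$ and $s+1$
becomes a tiny arc for $\mm'$. This proves (a), and in (b) there is no chain of three
wires.

{\it Case $(2,1;1)$.} We have $w(s)>w(s+1)$. Also $w(s+2)>w(s+1)$, since otherwise
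$c=2$. If $w(s+2)>w(s)$, the wire $s+1$ moves and $w'=w\sigma_{s+1}$. If
$w(s+2)<w(s)$, the wire $s$ moves and $w'=w\sigma_s$. Both changes are Knuth
relations, applied once in each period. Knuth relations preserve the length of the
longest decreasing subsequence, so $w$ is $321$-avoiding if and only if $w'$ is. Then
by (\ref{U}) we have $E(w')=U_{s+1}E(w)$ or $E(w)=U_sE(w')$. After erasing the tiny
caps, the only effect is to move an endpoint from $i+1$ to $i$, as $P(i)$ does.

{\it Case $(2,0;1)$.} The wires starting at $i$ are $(i,i)$ and some $(i,y)$ with
$y>i$. The second one moves, and $w'=w\sigma_s$. The containment between these two
wires and its translates disappear, and all other containments are unchanged. In (a)
we get $E(w)=U_sE(w')$, which adds the cup of $P(i)$. In (b), a chain of three wires
must involve both of them, up to translation. No other wire lies between them or
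inside $(i,i)$, so the chain has the stated form.
\qed

\begin{lemma}\label{bound}
If $L_\mm$ is $a$-admissible, then $\mm$ is $a$-standard.
\end{lemma}

\proof
We use induction on the size of $\mm$, the case $\mm=0$ being clear. Apply (F3) with
the first letter $i$ of some word of $L_\mm$ to get $\mm'$ and $a'$. Apply its mirror
version with a last letter to get $\mm''$. The module $L_{\mm'}$ is $a'$-admissible
and $L_{\mm''}$ is $a$-admissible. By induction, $\mm'$ is $a'$-standard and $\mm''$
is $a$-standard.

Suppose that $\beta_x(\mm)>a_x$ for some $x$. Let $n_z$ be the multiplicity of $[z,z]$
in $\mm$. The number $a_x-\beta_x$ must increase in passing to $(\mm',a')$. This
happens only if $i=x-1$ and an unmatched segment $[x-1,x-1]$ is deleted, which
requires $n_{x-1}>n_x$. It must also increase in passing to $(\mm'',a)$. This happens
only if a segment $[x,x]$ is unmatched for the mirror rule, which requires
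$n_x>n_{x-1}$. This contradiction shows that $\beta(\mm)\le a$.

Suppose now that $\mm$ has a chain of three wires. By Lemma~\ref{crystal}(b) and its
mirror version, the middle wire is nonempty and has the same start and the same end
as an empty wire. This is absurd.
\qed

\subsection{} {\it Proof of Theorems~\ref{th1} and \ref{th2}.}

\subsubsection{}\label{string}
Let $\mm$ be $a$-standard of content $\nu$. Iterating (F3) and Lemma~\ref{crystal}(a),
we obtain a word $i_1^{c_1}i_2^{c_2}\cdots$ of $L_\mm$ which is admissible and has
diagram $D(\mm)$. Its picture has exactly one circle for each exponent equal to $2$.
We call it a {\em string word} for $D(\mm)$.

So $\mm\mapsto D(\mm)$ maps the standard multisegments into $\D$, injectively by
Lemma~\ref{perm}. With Lemma~\ref{bound} we get, in content $\nu$,
\begin{equation}\label{count}
\#\{\text{admissible simple modules}\}\le\#\{\text{standard multisegments}\}\le\#\D .
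\end{equation}

\subsubsection{}\label{extremal}
Let $D\in\D$ have $k$ loops. Orient its caps and loops rightwards, its cups leftwards
and its through strands upwards. Let $\Si_D$ be the pair of ladders given by
Lemma~\ref{shuffle}. Then $-d(D)$ is the number of downward bottom endpoints.

Let $D'$ be any $\Si_D$-orientable diagram. Each of its caps uses one of these
endpoints, so $d(D')\ge d(D)$. Suppose that equality holds. Then all caps of $D'$ are
rightward, all its cups are leftward and all its through strands are upward. So its
caps and cups are given by bracket matching of upward and downward endpoints, and
they are those of $D$. The flux then fixes the winding of the through strands, if
there are any. Otherwise it gives $j(D')=k$. Hence $D'=D[l]$ with $l\ge k$.

By Lemma~\ref{shuffle}, after a shift of the grading,
\begin{equation}\label{tri}
\ch M(\Si_D)\ \in\ \chi_D+\sum_{l>k}\N\,\chi_{D[l]}+\sum_{D'\in\D}v\N[v]\,\chi_{D'} .
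\end{equation}
This system is unitriangular at $v=0$. So each $\chi_D$ is a $\Q(v)$-linear
combination of characters of admissible simple modules. It follows that both
inequalities in (\ref{count}) are equalities, and that these characters have the same
span as the $\chi_D$. This proves the first assertion of Theorem~\ref{th2}, and shows
that $\mm\mapsto D(\mm)$ is a bijection onto $\D$. We write $L_D=L_\mm$ when
$D=D(\mm)$.

\subsubsection{}\label{unitri}
For an admissible simple module $L$, write $\ch L=\sum_D\gamma_{L,D}\chi_D$. Evaluate
this on a string word for $D$. By (F3) and (F1), $\gamma_{L,D}$ lies in
$\N[v^{\pm1}]$ and is invariant under $v\mapsto v^{-1}$.

The coefficient of $\chi_D$ in (\ref{tri}) is $1$. So this module has a composition
factor $L^D$, occurring with no shift, such that $\gamma_{L^D,D}=1$. The other
$\gamma_{L^D,D'}$ are bounded, term by term, by the coefficients in (\ref{tri}). A
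nonzero element of $v\N[v]$ is not invariant, hence
\begin{equation}\label{char}
\ch L^D=\chi_D+\sum_{l>k}\gamma_{k,l}\,\chi_{D[l]},\qquad\gamma_{k,l}\in\N,
\end{equation}
where for the moment $\gamma_{k,l}$ may depend on the arcs of $D$.

The $L^D$ are pairwise distinct, so $L^D=L_{\pi(D)}$ for a permutation $\pi$ of $\D$.
Since $L_{\pi(D)}$ has a word with diagram $\pi(D)$, we get $\pi(D)=D[l]$ with
$l\ge k$. As $\D$ is finite, $\pi$ is the identity. Thus $L^D=L_D$.

Now compare (\ref{char}) with Lemma~\ref{shuffle}. If $D$ is not $\Si$-orientable,
then $M(\Si)$ has no word with diagram $D$, so $L_D$ does not occur. If $D$ is
$\Si$-orientable, the graded multiplicity of $L_D$ is an integer times
$v^{d(D)-\kappa}$. This integer is $1$ when $D$ has no loops. It remains to compute
it, and the $\gamma_{k,l}$, for diagrams without through strands.

\subsubsection{}\label{moves}
From now on we ignore gradings. Let $a=\tilde a\cdot i^c$, where
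$(\tilde a_i,\tilde a_{i+1};c)$ is one of
\[
(1,0;1),\qquad(2,1;1),\qquad(2,0;2),\qquad(1,1;1).
\]
For a diagram $D$ with bottom configuration $a$, let $\tilde D$ be obtained by
attaching $P(i^c)$ below it and erasing the circle if $c=2$. The map
$D\mapsto\tilde D$ is injective and preserves loops. It sends $\D$ into the analogous
set $\tilde\D$ for $\tilde a$.

In the first three cases we call the passage from $D$ to $\tilde D$ a {\em slide}.
A slide exchanges two adjacent entries $a_i<a_{i+1}$, and moves at most one endpoint.
Any two such entries can be exchanged in this way.

In the fourth case, $\tilde D$ has an extra cap joining $i$ and $i+1$. Here
$\tilde D\in\tilde\D$ also implies $D\in\D$. Indeed, if $\tilde D=D(\mm)$, then by
Lemma~\ref{perm} the wire starting at $i$ contains the wire starting at $i+1$. So
$\varepsilon_i(\mm)=1$, and Lemma~\ref{crystal}(a) applies. We call the passage from
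$\tilde D$ to $D$ a {\em cap removal}.

In all four cases, let $D\in\D$. An orientation of $\tilde D$ and its restriction to
$D$ give pairs of ladders $\tilde\Si$ and $\Si$, with $j(\tilde D)=j(D)$. Put
$\Delta=\Delta_{i^c}$. We claim that
\begin{equation}\label{Delta}
\Delta M(\tilde\Si)\cong L(i^c)\boxtimes M(\Si),\qquad
\Delta L_{\tilde D}\cong L(i^c)\boxtimes L_D .
\end{equation}
The first isomorphism holds because the Mackey filtration \cite{KL} has only one
nonzero layer: $\tilde\Si$ determines how many of the $c$ initial letters have each
colour.

For the second, note that no $\tilde a$-admissible word begins with $i^{c+1}$. By
(F3), $\Delta$ sends each $\tilde a$-admissible simple module to a simple module or to
zero, and the nonzero images are distinct. Moreover $\Delta\chi_{\tilde D}$ is
$[c]!\,i^c\chi_D$. By (\ref{char}), the image of $L_{\tilde D}$ is therefore
$L(i^c)\boxtimes L_D$. Since $\Delta$ is exact, we conclude that
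\[
[M(\tilde\Si):L_{\tilde D}]=[M(\Si):L_D].
\]
So slides, cap removals and their mirror versions preserve multiplicities.

\subsubsection{}
Let $D\in\D$ be $\Si$-orientable, with at least one loop. If $D$ has a cap, it has an
{\em innermost} one, joining two consecutive endpoints. Using slides, sort the entries
of $a$ from the first of these endpoints to the second into decreasing order. The two
endpoints become adjacent, and we can remove the cap. In this way we get rid of all
caps, and likewise of all cups.

Now $a$ and $b$ take exactly the values $0$ and $2$. By further slides around the
cylinder we reach $a=b=2A$, where $A=\{1-n,\ldots,0\}$ and $0<n<e$. Let $\delta$ be
the content with all entries equal to $1$, and put $S_N=S(A,N\delta)$. We are reduced
to the case
\[
M(\Si)=S_{N_1}\odot S_{N_2},\qquad j(D)=N_1-N_2 .
\]
With $N=N_1+N_2$, each diagram of $\D$ consists of $k$ loops, where $k\le N$ and
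$k\equiv N\pmod 2$.

\subsubsection{}\label{base}
All words of the simple module $S_1$ begin with $0$ and end with $-n$. So it is a
minuscule imaginary module \cite[Lemma 5.1, Corollary 5.3]{Kl}. We use the following
results of Kleshchev and Muth \cite[Introduction, Theorems 4--6 and 10]{KM}.

For $H\ge N$ there is an equivalence $\mathcal B$ from polynomial representations of
$GL_H$ of degree $N$ to modules over the image of $R_{N\delta}$ in
$\operatorname{End}_F(S_1^{\odot N})$. It turns tensor products into induction
products. Let $L(\lambda)$ be the simple $GL_H$-module of highest weight $\lambda$.
For a suitable word $(i_1,\ldots,i_e)$ of $S_1$, if a partition $\mu$ is a weight of
$L(\lambda)$, then
\[
i_1^{\mu_1}\cdots i_e^{\mu_1}\ i_1^{\mu_2}\cdots i_e^{\mu_2}\cdots
\]
is a word of $\mathcal BL(\lambda)$.

The restriction of $S_N$ to $R_\delta^{\otimes N}$ is $S_1^{\boxtimes N}$. So $S_N$ is
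a simple quotient of $S_1^{\odot N}$, and has the form $\mathcal BL(\lambda)$. None of
its words has two equal adjacent letters, hence $\lambda=(1^N)$. Writing $\Lambda^N$
for the exterior powers of the natural representation, we get
\[
S_{N_1}\odot S_{N_2}\cong\mathcal B(\Lambda^{N_1}\otimes\Lambda^{N_2}).
\]

For partitions $\lambda,\mu$ of $N$ with at most two rows, Donkin's reciprocity
\cite{Do} says that the multiplicity of $L(\lambda')$ in the Weyl module of highest
weight $\mu'$ equals that of the Weyl character of highest weight $\mu_1-\mu_2$ in
$T(\lambda_1-\lambda_2)$. Here $\lambda'$ is the conjugate partition. With Pieri's
rule, this gives
\[
[\Lambda^{N_1}\otimes\Lambda^{N_2}]
=\sum_{\lambda=(\lambda_1,\lambda_2)}\dim T(\lambda_1-\lambda_2)_{N_1-N_2}\ [L(\lambda')].
\]

The module $\mathcal BL(\lambda')$ is thus admissible, so it is $L_D$ for a diagram
$D$ with, say, $k$ loops. Fix $N$, and consider the largest value of $N_1-N_2$ for
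which this module occurs in $S_{N_1}\odot S_{N_2}$. It is $\lambda_1-\lambda_2$ by the
last formula, and it is $k$ by \ref{unitri}. So $k=\lambda_1-\lambda_2$, and the
multiplicity of $L_D$ is $\dim T(k)_{j(D)}$. This proves Theorem~\ref{th1}, and by
\ref{unitri} it gives the graded multiplicities of Theorem~\ref{th2}.

\subsubsection{}
Finally, let $a$ and $\nu$ be arbitrary again, and let $D[l]\in\D$. For each weight
$j$ of $V^{\otimes l}$, orient $D[l]$ so that $j(D[l])=j$. Compute the coefficient of
$\chi_{D[l]}$ in the character of the corresponding product, once by
Lemma~\ref{shuffle} and once by Theorem~\ref{th1} and (\ref{char}). With
$\gamma_{l,l}=1$, we find
\[
\dim(V^{\otimes l})_j=\sum_{k\le l,\ D[k]\in\D}\gamma_{k,l}\,\dim T(k)_j .
\]
Here $k\equiv l\pmod 2$, because every picture meets the wall $i$ exactly $\nu_i$
times. The characters of the $T(k)$ are linearly independent, so
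$\gamma_{k,l}=(V^{\otimes l}:T(k))$. This completes the proof of Theorem~\ref{th2}.
\qed

\section{Submodules}

\subsection{}
In this section $t\ne-1$, that is, $e\ge3$. Two families of curves {\em differ by a
surgery} if they agree outside a disc, inside which one looks like $)\,($ and the
other like $\asymp$. Two diagrams differ by a surgery if they have such
representatives. Let $\D(\Si)$ be the set of diagrams occurring in Theorem~\ref{th1}.
For $D,D'\in\D(\Si)$, write $D\to D'$ if they differ by a surgery and $d(D')=d(D)+1$.

\begin{theorem}\label{th3}
Suppose that $t\ne-1$ and that no diagram of $\D(\Si)$ has a loop. Then the submodules
of $M(\Si)$ are exactly the subspaces
\[
\bigoplus_{D(\ii)\in X}M(\Si)_\ii ,
\]
where $X$ is a subset of $\D(\Si)$ such that $D\in X$ and $D\to D'$ imply $D'\in X$.
\end{theorem}

The condition on loops holds whenever $e=\infty$ or $|A_1|\ne|A_2|$. In
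Example~\ref{ex1}, the arrows go from $\nn_1$ to $\nn_2$ and $\nn_3$, and from both of
these to $\nn_4$. The condition $t\ne-1$ is needed: for $e=2$ the module
$L_{[0,0]}\odot L_{[1,1]}$ is indecomposable, and the degrees of its two factors
differ by $2$.

\subsection{}\label{order}
In the three lemmas below, $\Si$ is arbitrary, and $D,D'$ are distinct diagrams of
$\D(\Si)$ without loops. Put $M=M(\Si)$. By Theorems~\ref{th1} and \ref{th2}, the
factor $L_D$ occurs once in $M$, and no other factor has a word with diagram $D$. For
such a word $\ii$, a submodule therefore contains $M_\ii$ if it has the factor $L_D$,
and meets $M_\ii$ trivially otherwise.

Write $D\succ D'$ if every submodule with the factor $L_D$ also has the factor
$L_{D'}$. A composition series shows that $D\succ D'$ and $D'\succ D$ cannot both hold.

\begin{lemma}\label{legs}
Let $P,P'$ differ by a surgery, and suppose that erasing their circles gives $D,D'$.
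Then the four paths leaving the disc all end on the boundary of the cylinder. In a
$\Si$-orientation they point alternately into and out of the disc.
\end{lemma}

\proof
Suppose that a path outside the disc joins two of the four points. If these points are
adjacent, the path closes up in $P$ or in $P'$. The closed curve must be a circle, and
the surgery merges it with another curve. So $D=D'$, a contradiction.

If the two points are opposite, the path and a diameter form a closed curve which
separates the other two points. These are then joined to the boundary, so the closed
curve goes around the cylinder. The $\Si$-orientations of $P$ and $P'$ traverse the
path in opposite directions, and agree on the rest of the arcs. So their fluxes differ
by $2$, again a contradiction.

The directions of the four paths are thus fixed by $\Si$. They are compatible with
both $)\,($ and $\asymp$, so they alternate.
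\qed

\begin{lemma}\label{swap}
Suppose that $D=D(\ii)$ and $D'=D(\ii')$, where $\ii'$ is obtained from $\ii$ by
exchanging the letters in places $h,h+1$. Then, after possibly interchanging the two
words, we have $D\to D'$, $D\succ D'$ and $\psi_hM_{\ii'}=0$.
\end{lemma}

\proof
Since $D\ne D'$, the two letters are $x-1$ and $x$ for some $x$. Both orders are
admissible, so the position $x$ holds exactly one particle just before them. As
$e\ge3$, the two pictures differ by one surgery at $x$. The two rungs leave the disc
to the left and to the right.

By Lemma~\ref{legs} these rungs have opposite directions, which are fixed by $\Si$. So
we may assume that the places $h,h+1$ have colours $1,2$ in every shuffle with word
$\ii$. By (F2), $\psi_h$ maps the basis of $M_\ii$ into that of $M_{\ii'}$, and it
raises degrees by $1$. The circles avoid the disc and keep their orientations, so
$d(D')=d(D)+1$. Since $\psi_hM_\ii\ne0$ we have $D\succ D'$. Then $D'\not\succ D$,
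which forces $\psi_hM_{\ii'}=0$.
\qed

\begin{lemma}\label{all}
If $D\to D'$, then $D\succ D'$.
\end{lemma}

\proof
We first check that the operations of \ref{moves}, applied to both diagrams, preserve
$\succ$ in both directions. By (\ref{Delta}), the image under $\Delta$ of a submodule
of $M(\tilde\Si)$ is $L(i^c)\boxtimes K$ for some submodule $K$ of $M(\Si)$. It is
enough to see that every $K$ arises in this way. The submodule $\tilde K$ generated by
$L(i^c)\boxtimes K$ is a quotient of $L(i^c)\odot K$. No word of $K$ begins with $i$,
so counting shuffles gives $\Delta\tilde K=L(i^c)\boxtimes K$, as required.

We argue by induction on the number of arcs. By Lemma~\ref{legs}, the arcs through the
disc are not common to $D$ and $D'$. If the two diagrams have a common innermost cap
or cup, we remove it after some slides. The resulting diagrams are still joined by an
arrow, and we conclude by induction.

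Assume now that there is no such common arc. A surgery on two through strands creates
a cap, so one of the two diagrams has an innermost cap or cup. By symmetry, let it be
a cap. Call this diagram $D_1$ and the other one $D_2$. After some slides, the cap
joins $i$ and $i+1$. It passes through the disc, which we can push down along its two
halves. So $D_1$ is $D_2$ with $\asymp$ attached below $i,i+1$. By Lemma~\ref{swap}, it
suffices to find, after further slides, words for $D_1$ and $D_2$ which differ by an
exchange of two adjacent letters.

Suppose that $a$ takes the value $0$. By slides, bring the nearest $0$ on the left to
the position $i-1$, and choose a word $\jj$ with diagram $D_2$. Two more slides turn
the entries $(0,1,1)$ into $(1,1,0)$. The new $D_2$ and $D_1$ are the diagrams of
$(i,i-1,\jj)$ and $(i-1,i,\jj)$.

If $a$ takes the value $2$, we similarly bring a $2$ to the position $i+2$, choose
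$\jj$, and turn $(1,1,2)$ into $(2,1,1)$. The two words are $(i,i+1,\jj)$ and
$(i+1,i,\jj)$.

There remains the case where all entries of $a$ are $1$. The first letter of any word
for $D_2$ then gives an innermost cap of $D_2$. This cap also passes through the disc,
so it shares an endpoint with that of $D_1$. Interchanging the names if necessary, we
may assume that the cap of $D_1$ joins $i,i+1$ and the cap of $D_2$ joins $i+1,i+2$.
Let $w_1,w_2$ be the two permutations, and let $s$ be the wire starting at $i$. As
before, $E(w_2)=U_{s+1}E(w_1)$.

Removing the cap of $D_1$ gives a multisegment $\mm'$ with the same permutation $w_1$.
Its wires $s,s+1$ start at $i+1$, and its wire $s+2$ starts at $i+2$. We claim that
$\varepsilon_{i+1}(\mm')>0$. If $w_1(s)>w_1(s+2)$, the wire $s$ is nonempty and
unmatched. Otherwise $w_1\sigma_{s+1}$ is related to $w_1$ by Knuth relations, so it
is $321$-avoiding. By (\ref{U}) and Lemma~\ref{perm} it equals $w_2$. Then the wire
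$s+1$ ends at $y_{w_2(s+2)}\ge i+2$. So both wires starting at $i+1$ are nonempty, and
one of them is unmatched. This proves the claim.

By Lemma~\ref{crystal}(a), $D_1$ is the diagram of a word $(i,i+1,\jj)$. The word
$(i+1,i,\jj)$ is admissible too, and its diagram is $D_2$.
\qed

\subsection{} {\it Proof of Theorem~\ref{th3}.}
By \ref{order}, every submodule has the stated form for some subset $X$, and by
Lemma~\ref{all} this subset is closed under arrows. Conversely, if $X$ is closed under
arrows, Lemma~\ref{swap} shows that the subspace is stable under all the $\psi_h$. The
other generators preserve each word space.
\qed

\section{Tensor products of snake modules}

Let $F=\C$ and $t=q^2$, where $q$ is not a root of unity. Let $\F_{m,N}$ be the
Schur-Weyl functor from $\HH_m$-modules to $U_q(\slchap_N)$-modules, normalized as in
\cite[\S4]{Le}. It carries $\odot$ to $\otimes$. For $N>m$ it is an equivalence onto a
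full subcategory closed under submodules \cite{CP}. The images of the modules
$S(A,\phi)$ are the snake modules (see \cite[\S1]{Gu2}), among which are the
evaluation modules. Theorem~\ref{th3} therefore has the following consequence.

\begin{theorem}
Let $W_1,W_2$ be the snake modules of $U_q(\slchap_N)$ attached to a pair of ladders
$\Si$ of total size $m<N$. The lattice of submodules of $W_1\otimes W_2$ is isomorphic
to the lattice of subsets of $\D(\Si)$ which are closed under arrows.
\end{theorem}

\end{document}
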